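\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\defi{\stackrel{\rm def}{=}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{From exact quantization conditions\\ back to the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Voros's conjecture that the exact quantization conditions, together with the Bohr--Sommerfeld series, determine the half-line spectrum of a polynomial potential. This holds for every degree $N\ge3$ and arbitrary complex coefficients. When the series is cut before its first quantum correction, we find all solutions: they are the spectra of monodromy-free potentials, and the omitted coefficient counts the poles. We also show that the natural iterations of the full system are not contractive in power-weighted norms.
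\end{abstract}

\section{Introduction}

Our aim is to show that the exact quantization conditions of WKB theory, which are known to be necessary, also suffice to determine a spectrum.

The simplest instance is the potential $q^4$ on $[0,+\infty)$ with a Dirichlet condition at $q=0$. Its eigenvalues obey a system from which the differential equation has disappeared,
\beq
\prod_{j=0}^\infty\frac{E_j+\e^{\mi\pi/3}E_k}{E_j+\e^{-\mi\pi/3}E_k}=-\e^{\mi\pi/3}\qquad(k=0,1,2,\ldots).
\eeq
Voros \cite{V99} extended this system to the general problem
\beq\label{SCH}
-y''+(V(q)+\lambda)\,y=0,\qquad V(q)=q^N+v_1q^{N-1}+\cdots+v_N,\quad N\ge3,
\eeq
with a Dirichlet or Neumann condition at $q=0$. The unknowns are then $N+2$ complex sequences, or {\sl chains}, which stand for the spectra of $N+2$ rotated potentials. Each chain is quantized by its two neighbors, and its tail is prescribed by a Bohr--Sommerfeld series. He conjectured that the system is {\sl complete}, i.e., that it determines its unknowns (\cite{V99}, Sec.~2.2). He later asked three questions (\cite{V02}, Sec.~3.2; see also \cite{V12}). Does a solution have to come from a differential equation? Is it unique? Is it the fixed point of a contraction?

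For homogeneous potentials, Avila \cite{A} proved uniqueness and convergence among suitably normalized positive sequences. His proof uses a monotonicity which complex chains do not have. When a centrifugal term is added, the system becomes the Bethe Ansatz of the quantum KdV model. Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} proposed that its other solutions come from potentials with monodromy-free poles, and Conti and Masoero \cite{CM} classified its real solutions at large angular momentum. Fioravanti and Rossi \cite{FR} have described a passage from functional relations back to a differential equation, through a Marchenko-type equation. For general polynomials there is a different, integral, system for the WKB periods \cite{IMS}, but we know of no published answer to the above questions.

We will answer the first two for {\sl all complex} $v_j$. Every solution which obeys the Bohr--Sommerfeld series up to $o(E^{-1/2})$ consists of the spectra $\tilde E_k$ of a monodromy-free potential
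\beq\label{U}
U=V-2(\log P)'',\qquad P\ \mbox{a polynomial}.
\eeq
These compare with the true spectra $E_k$ according to
\beq\label{CNT}
\lim_{k\to\infty}k^2\,(1-\tilde E_k/E_k)=c_N\deg P,\qquad c_N\defi\frac{2N\cot(\pi/N)}{\pi(N+2)^2}.
\eeq
The Bohr--Sommerfeld term of order $E^{-1/2-1/N}$ therefore forces $U=V$, which proves the conjecture. No positivity and no assignment of quantum numbers is needed. On the third question, we obtain a negative result for the natural iteration schemes.

For instance, let $V=q^4+vq^2$. Whatever $v$ is, the true spectra form the only solution with $\tilde E_k/E_k=1+o(k^{-2})$. But each root of $8a^6+4va^4=1$ gives another solution, with $P=q^2-a^2$ and $1-\tilde E_k/E_k\sim4/(9\pi k^2)$.

\medskip
Sec.~2 states the system precisely and gathers the known results we use. Sec.~3 realizes any solution, for large $\lambda$, by a polynomial with $\lambda$-dependent coefficients, and ends with the estimate (\ref{MAIN}). Sec.~4 converts that polynomial into the potential $U$, and computes the spectra of $U$. Sec.~5 states the classification and completeness results, then treats the iterations.

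\section{Some notions on exact quantization}

We will constantly use
\beq
\mu\defi\frac12+\frac1N,\qquad\varphi\defi\frac{4\pi}{N+2},\qquad\theta\defi\pi-\varphi,\qquad\epsilon^z\defi\e^{\mi\varphi z/2}.
\eeq
Thus $\frac12<\mu<1$, $0<\theta<\pi$, and $\sin\mu\theta=\sin\pi\mu=\cos(\pi/N)$. The index $\ell$ runs modulo $N+2$, and $L_\ell$ is the ray $\epsilon^{-\ell}[0,+\infty)$. We write $W(y,z)=yz'-y'z$. The boundary condition is fixed throughout: $By=y(0)$ for Dirichlet, and $By=y'(0)$ for Neumann.

\subsection{Conjugate problems, and spectral determinants}

The $\ell$-th conjugate of eq.(\ref{SCH}) has the potential $V^{[\ell]}(q)=\epsilon^{-2\ell}V(\epsilon^{-\ell}q)$ and the spectral parameter $\lambda^{[\ell]}=\epsilon^{-2\ell}\lambda$. Let $E_k^{[\ell]}$, $k\ge0$, be its half-line eigenvalues, counted with multiplicity, and $D^{[\ell]}$ its zeta-regularized determinant. We rely on three known facts.

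\noindent - Recessive solutions (\cite{S}, Thms.~6.1 and 21.1). For any monic polynomial $p$ of degree $N$, the equation $y''=py$ has a nonzero solution $Y_\ell(q;p)$ which decays in the sector $|\arg\epsilon^\ell q|<\varphi/4$. It is unique up to a factor, and it can be taken entire in the coefficients of $p$. Moreover, $W(Y_\ell,Y_{\ell+1})\ne0$.

\noindent - The basic identities (\cite{V04}, Sec.~2.2; \cite{V12}, Secs.~3.1--3.2). For $p=V+\lambda$, the canonical normalization of $Y_\ell$ gives
\beq\label{ID}
Q_\ell(\lambda)\defi BY_\ell=\begin{cases}D^{[\ell]}(\lambda^{[\ell]})&\mbox{(Dirichlet)},\\-\epsilon^\ell D^{[\ell]}(\lambda^{[\ell]})&\mbox{(Neumann)},\end{cases}
\eeq
\beq
w_\ell\defi W(Y_\ell,Y_{\ell+1})=-2\mi\,\epsilon^{\ell+1/2+(-1)^\ell\beta}.
\eeq
Here $\beta$ is the coefficient of $1/q$ in $V^{1/2}$ at infinity (zero for odd $N$). The $Q_\ell$ are entire of order $\mu$, and the $w_\ell$ do not depend on $\lambda$.

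\noindent - The Bohr--Sommerfeld series (\cite{F}, \S3.3; see also \cite{Sh}). As $k\to\infty$,
\beq
E_k^{[\ell]}\sim e_k\defi\Bigl(\frac{k+1}\kappa\Bigr)^{1/\mu},\qquad\kappa\defi\frac{\Gamma(1+1/N)}{2\sqrt\pi\,\Gamma(1+\mu)},
\eeq
and there is a complete expansion, with leading coefficient $\kappa_\mu^{[\ell]}=\kappa$,
\beq\label{BS}
\sum_{\nu=\mu,\,\mu-1/N,\ldots}\kappa_\nu^{[\ell]}\,(E_k^{[\ell]})^\nu\sim k+\tfrac34\ \mbox{(Dirichlet)},\quad k+\tfrac14\ \mbox{(Neumann)}.
\eeq
Its first quantum correction has the order $\nu=-\mu$.

\subsection{Trial chains, and the quantization conditions}

Given trial chains $\tilde{\cal E}=\{\tilde E_k^{[\ell]}\}$ and $0<s<1$, we measure their distance to the true spectra $\cal E$ by
\beq
\delta_k^{[\ell]}(s)\defi e_k^{\mu+s-1}(\tilde E_k^{[\ell]}-E_k^{[\ell]}),\qquad\|\tilde{\cal E}-{\cal E}\|_s\defi\sup_{k,\ell}|\delta_k^{[\ell]}(s)|.
\eeq
By subtraction, a chain $\tilde E_k^{[\ell]}\sim e_k$ obeys eq.(\ref{BS}) up to $O(e_k^{-s})$, resp.\ $o(e_k^{-s})$, exactly when $\delta_k^{[\ell]}(s)$ is bounded, resp.\ tends to 0. These conditions thus require no knowledge of the true spectra. We call $\tilde{\cal E}$ {\sl admissible} if $\delta_k^{[\ell]}(\frac12)\to0$ for all $\ell$. Chains which differ by a reordering of finitely many levels are identified.

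If $\|\tilde{\cal E}-{\cal E}\|_s$ is finite, the series $\sum_k[(\lambda+\tilde E_k^{[\ell]})^{-\sigma}-(\lambda+E_k^{[\ell]})^{-\sigma}]$ converges for ${\rm Re}\,\sigma>-s$, and it can be differentiated at $\sigma=0$. Hence, when the zeta-regularized products $\tilde D^{[\ell]}$ over the trial chains are inserted into eq.(\ref{ID}), they give
\beq\label{RAT}
\tilde Q_\ell=Q_\ell R_\ell,\qquad R_\ell(\lambda)=\prod_k\frac{\lambda^{[\ell]}+\tilde E_k^{[\ell]}}{\lambda^{[\ell]}+E_k^{[\ell]}}.
\eeq
Each $\tilde Q_\ell$ is again entire of order $\mu$.

Any three solutions of eq.(\ref{SCH}) are linearly related. In particular,
\beq\label{TQ}
w_\ell Y_{\ell-1}+w_{\ell-1}Y_{\ell+1}=T_\ell Y_\ell,\qquad T_\ell\defi W(Y_{\ell-1},Y_{\ell+1}).
\eeq
Applying $B$ at a zero of $Q_\ell$ shows that the true spectra obey the {\sl exact quantization conditions}
\beq\label{EQC}
\frac{\tilde D^{[\ell+1]}(\e^{\mi\theta}E)}{\tilde D^{[\ell-1]}(\e^{-\mi\theta}E)}=-\epsilon^{\pm1+2(-1)^\ell\beta}\qquad\mbox{at all }E=\tilde E_k^{[\ell]},
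\eeq
with $+$ for Dirichlet and $-$ for Neumann. Both determinants in eq.(\ref{EQC}) are required to be nonzero, and a repeated level must be a root of at least that multiplicity. So, a {\sl solution} precisely means chains such that, for all $\ell$,
\beq\label{SOL}
\tilde Q_\ell,\ \tilde Q_{\ell+1}\ \mbox{have no common zero},\qquad\tilde T_\ell\defi\frac{w_\ell\tilde Q_{\ell-1}+w_{\ell-1}\tilde Q_{\ell+1}}{\tilde Q_\ell}\ \mbox{is entire}.
\eeq
Voros writes the logarithm of eq.(\ref{EQC}), with quantum numbers. Uniqueness for eq.(\ref{EQC}) implies uniqueness for that form, under any choice of branches.

\subsection{Level shifts and determinant ratios}

A direction $\omega=\lambda/|\lambda|$ is {\sl regular for} $\ell$ if $\epsilon^{-2\ell}\omega\ne-1$. In a closed sector of such directions, $|\lambda^{[\ell]}+E_k^{[\ell]}|\asymp|\lambda|+e_k$ for large $\lambda$ and all $k$. Comparison of the sums over $k$ with integrals then gives two estimates, uniform in the sector. First,
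\beq\label{DAS}
(\log D^{[\ell]})'(\lambda^{[\ell]})=\sum_k\frac1{\lambda^{[\ell]}+E_k^{[\ell]}}\sim\frac{\pi\kappa\mu}{\sin\pi\mu}\,(\lambda^{[\ell]})^{\mu-1},
\eeq
so that $\log Q_\ell=O(|\lambda|^\mu)$. Second, if $\delta_k^{[\ell]}(s)$ has a limit $A_\ell$, which we call the {\sl amplitude} of the chain, then
\beq\label{RAS}
R_\ell(\lambda)=1+\Bigl(\frac{\pi\kappa\mu}{\sin\pi s}\,A_\ell+o(1)\Bigr)(\lambda^{[\ell]})^{-s}.
\eeq
Indeed, $\log R_\ell$ is $\kappa\mu A_\ell\int_0^\infty E^{-s}(\lambda^{[\ell]}+E)^{-1}\d E+o(|\lambda|^{-s})$, because any finite set of levels only contributes $O(1/\lambda)$.

In the other direction, consider $a_\ell(E)\defi\log[D^{[\ell+1]}(\e^{\mi\theta}E)/D^{[\ell-1]}(\e^{-\mi\theta}E)]$. By eq.(\ref{DAS}), it is holomorphic for large $E$ in a narrow sector around the positive axis, with
\beq\label{DER}
a_\ell'(E)\sim2\pi\mi\,\kappa\mu\,E^{\mu-1}.
\eeq
Suppose that eq.(\ref{RAS}) holds for the indices $\ell\pm1$, that the $\ell$-th chain obeys eq.(\ref{EQC}), and that $\delta_k^{[\ell]}(s)$ is bounded. Then
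\[
a_\ell(\tilde E_k^{[\ell]})-a_\ell(E_k^{[\ell]})+\log(R_{\ell+1}/R_{\ell-1})(-\epsilon^{2\ell}\tilde E_k^{[\ell]})
\]
lies in $2\pi\mi\mathbb Z$ and tends to 0, so it vanishes for large $k$. By eqs.(\ref{RAS})--(\ref{DER}), the $\ell$-th chain therefore has an amplitude as well:
\beq\label{K}
\lim_{k\to\infty}\delta_k^{[\ell]}(s)=(K_sA)_\ell\defi\frac{\e^{\mi s\theta}A_{\ell-1}-\e^{-\mi s\theta}A_{\ell+1}}{2\mi\sin\pi s}.
\eeq

\subsection{The WKB remainder}

Consider $y''=\Pi^2y$ on a {\sl progressive} path, i.e., a path to infinity on which $\Pi\ne0$ and ${\rm Re}\int\Pi\,\d q$ increases to $+\infty$. Put $\chi=\Pi^{-1/2}(\Pi^{-1/2})''$, and assume that $\|\chi\|\defi\int|\chi\,\d q|\le1$. The decaying solution is then $y=\Pi^{-1/2}\e^{-\int^q\Pi}\,u$, where (\cite{O}, Ch.~6, \S11)
\beq\label{VOL}
u(q)=1-\frac12\int_q^\infty\bigl(1-\e^{-2\int_q^t\Pi}\bigr)\chi u\,\d t,\qquad\frac{u'(q)}{\Pi(q)}=\int_q^\infty\e^{-2\int_q^t\Pi}\chi u\,\d t.
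\eeq
Iteration shows that $u-1$ and $u'/\Pi$ are $O(\|\chi\|)$, with absolute constants.

\section{The asymptotic $\lambda\to\infty$ problem}

We now fix an admissible solution. For any monic polynomial $p$ of degree $N$, put
\beq\label{Z}
z_\ell(p)\defi\frac{W(Y_\ell,Y_{\ell+1})}{BY_\ell\;BY_{\ell+1}},\qquad\mbox{and likewise}\qquad\tilde z_\ell(\lambda)\defi\frac{w_\ell}{\tilde Q_\ell\tilde Q_{\ell+1}}=\frac{z_\ell(V+\lambda)}{R_\ell R_{\ell+1}}.
\eeq
The $z_\ell$ are the successive differences of $Y_\ell'(0)/Y_\ell(0)$ for Dirichlet, and of $-Y_\ell(0)/Y_\ell'(0)$ for Neumann. Hence $\sum_\ell z_\ell=0$. We seek a polynomial $p_\lambda$, close to $V+\lambda$, whose $z_\ell$ are proportional to the $\tilde z_\ell(\lambda)$.

(The use of such asymptotic values as coordinates on polynomials goes back to Nevanlinna \cite{N} and Sibuya \cite{S}, and their relation to action integrals is familiar from \cite{GMN}. Families of cubic potentials are fitted to prescribed Stokes data in \cite{APT}.)

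\subsection{Rescaling, and cell types}

We rescale by
\beq
q=|\lambda|^{1/N}x,\qquad p(q)=|\lambda|f(x),\qquad\hbar=|\lambda|^{-\mu},
\eeq
so that the equation reads $\hbar^2\partial_x^2y=fy$. Put $M_\ell\defi\hbar\,\partial_x\log Y_\ell=|\lambda|^{-1/2}Y_\ell'/Y_\ell$. Let $\Pi_\ell$ be the branch of $f^{1/2}$ asymptotic to $\epsilon^\ell(\epsilon^\ell x)^{N/2}$.

Fix a direction $\omega$, and let $f$ vary in a small ball $\cal B$ of monic polynomials centered at $f_\omega\defi x^N+\omega$. We call $\ell$ regular if $\omega$ is regular for it; this means that $L_\ell$ carries no zero of $f_\omega$. We claim that, uniformly for $f\in\cal B$,
\beq\label{M}
M_\ell=-\Pi_\ell+O(\hbar)\quad\begin{cases}\mbox{on the arc }|x|=2,\ |\arg\epsilon^\ell x|\le\varphi/2,&\mbox{for all }\ell,\\\mbox{on the segment }\epsilon^{-\ell}[0,2],&\mbox{for regular }\ell.\end{cases}
\eeq
By eq.(\ref{VOL}), it suffices to exhibit progressive paths which end in the decay sector of $Y_\ell$ and stay away from the zeros of $f$; on the paths below, $\|\chi\|=O(\hbar)$.

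\noindent - For the segment we use $L_\ell$ itself. At $x=\epsilon^{-\ell}r$, the quantity $\epsilon^{-2\ell}f$ is relatively close to $r^N+\epsilon^{-2\ell}\omega$, which avoids $(-\infty,0]$.

\noindent - In the variable $\zeta=(\epsilon^\ell x)^{(N+2)/2}$, the arc is described by $|\arg\zeta|\le\pi$. We use the half-line $\zeta+\e^{\pm\mi\pi/4}[0,+\infty)$, with the sign of $\arg\zeta$. Along it $|\zeta|$ drops by at most a factor $\sqrt2$, so $|x|^N\ge4$ and $|f/x^N-1|\le\frac12$. The path is progressive because $\Pi_\ell\,\d x=\frac2{N+2}(f/x^N)^{1/2}\d\zeta$.

After shrinking $\cal B$, eq.(\ref{M}) and Cauchy's inequalities show that {\sl on the same sets, $M_\ell$ is Lipschitz in $f$, uniformly in $\hbar$}. We also note that $\Pi_{\ell+1}=-\Pi_\ell$ on the arc between $L_\ell$ and $L_{\ell+1}$.

The regular rays cut the disk $|x|\le2$ into {\sl cells}. Adjacent rays make the angle $2\pi/(N+2)$, while the zeros of $f_\omega$ are $2\pi/N$ apart. So there are only three types of cells:

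\noindent - type 0: between $L_\ell$ and $L_{\ell+1}$, with no zero;

\noindent - type 1: between $L_\ell$ and $L_{\ell+1}$, with one zero;

\noindent - type 2: between $L_\ell$ and $L_{\ell+2}$, with one zero, which lies on $L_{\ell+1}$.

\noindent Their numbers obey $n_0+n_1+2n_2=N+2$ and $n_1+n_2=N$. Hence $n_0+n_2=2$.

For the two cells $C$ of type 0 or 2, let $Z_C$ be $z_\ell$, resp.\ $z_\ell+z_{\ell+1}$. Continuation around the cell shows that the branches $\Pi_j$ on its two bounding rays are opposite at $x=0$. So eq.(\ref{M}) gives, uniformly on $\cal B$,
\beq\label{ZC}
Z_C\sim2|\lambda|^{1/2}\,\Pi_\ell(0)\ \ \mbox{(Dirichlet)},\qquad Z_C\sim-2|\lambda|^{-1/2}/\Pi_\ell(0)\ \ \mbox{(Neumann)}.
\eeq
We select one of these two quantities and call it $Z_*$.

\subsection{Action coordinates}

To each of the $N$ cells which contain a zero, we attach
\beq
X_C\defi z_\ell/Z_*\quad\mbox{(type 1)},\qquad X_C\defi z_\ell/z_{\ell+1}\quad\mbox{(type 2)}.
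\eeq
We evaluate the Wronskians at $x_*=2\epsilon^{-\ell-1}$. For Dirichlet, with $x$ as the argument, this gives
\[
z_\ell=|\lambda|^{1/2}(M_{\ell+1}-M_\ell)(x_*)\,\frac{Y_\ell(x_*)}{Y_\ell(0)}\,\frac{Y_{\ell+1}(x_*)}{Y_{\ell+1}(0)}\qquad\mbox{(type 1)},
\]
\[
\frac{z_\ell}{z_{\ell+1}}=\frac{M_{\ell+1}-M_\ell}{M_{\ell+2}-M_{\ell+1}}(x_*)\,\frac{Y_\ell(x_*)}{Y_\ell(0)}\,\frac{Y_{\ell+2}(0)}{Y_{\ell+2}(x_*)}\qquad\mbox{(type 2)}.
\]
For Neumann, $X_C$ only gains factors $\pm M_j(0)^{\pm1}$ with regular $j$. Each ratio $Y_j(x_*)/Y_j(0)$ above has a regular index. It equals $\exp(\hbar^{-1}\int M_j\,\d x)$ along a segment and an arc where eq.(\ref{M}) holds. Consequently
\beq
X_C=\e^{F_C/\hbar},\qquad F_C(f)=-\oint_{\partial C}\Pi_\ell\,\d x+O(\hbar),
\eeq
where $F_C$ is holomorphic on $\cal B$, and the contour leaves 0 along $L_\ell$.

Let $t_C$ be the zero of $f_\omega$ in $C$. At $f_\omega$, the derivative of the action integral in the direction $x^j$ is
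\beq
\int_0^{t_C}\frac{x^j\,\d x}{\Pi_\ell}=\frac{t_C^{j+1}}{\Pi_\ell(0)}\int_0^1\frac{r^j\,\d r}{(1-r^N)^{1/2}}\qquad(0\le j<N).
\eeq
Up to nonzero row and column factors, this is a Vandermonde matrix, hence invertible. Shrink $\cal B$ again and take $\hbar$ small. Then the differential of $F=(F_C)$ stays close to one fixed invertible matrix on $\cal B$. So {\sl $F$ is bi-Lipschitz uniformly in $\hbar$, and its image contains a ball of fixed radius around $F(f)$ for all $f$ near $f_\omega$}.

\subsection{A $\lambda$-dependent polynomial}

We first check that
\beq\label{CLO}
\sum_\ell\tilde z_\ell(\lambda)\equiv0.
\eeq
The sum is entire by eq.(\ref{SOL}), because the two terms which involve $\tilde Q_\ell$ combine into
\beq\label{PAIR}
\tilde z_{\ell-1}+\tilde z_\ell=\tilde T_\ell/(\tilde Q_{\ell-1}\tilde Q_{\ell+1}).
\eeq
Like $\tilde T_\ell$, it is a quotient of entire functions of order $\le\mu$, so it has order $\le\mu<1$. All directions but finitely many are regular for every $\ell$. In such a direction, $z_\ell(V+\lambda)=O(|\lambda|^{1/2})$ by eq.(\ref{M}), and $R_\ell=1+o(|\lambda|^{-1/2})$ by admissibility and eq.(\ref{RAS}). The sum therefore tends to 0 there. The Phragm\'en--Lindel\"of and Liouville theorems give eq.(\ref{CLO}).

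Now let $\lambda\to\infty$ in a narrow closed sector around $\omega$, whose edges are regular for every $\ell$. The rescaled form $f_\lambda$ of $V+\lambda$ is then near $f_\omega$. Build $\tilde Z_C$, $\tilde X_C$ from the $\tilde z_\ell$ as $Z_C$, $X_C$ were built from the $z_\ell$. Uniformly in the sector,
\beq\label{CMP}
\frac{\tilde Z_C(\lambda)}{Z_C(V+\lambda)}=1+o(|\lambda|^{-1/2}),\qquad\frac{\tilde X_C(\lambda)}{X_C(V+\lambda)}=1+o(|\lambda|^{-1/2}).
\eeq
Only the first ratio for a cell of type 2 needs proof; the others then involve no further factors than $R_j^{\pm1}$ with regular $j$. On the two edges, $z_\ell$ and $z_{\ell+1}$ are $O(|Z_C|)$, by eq.(\ref{M}) for those directions. So $\lambda^{1/2}(\tilde Z_C/Z_C-1)$ tends to 0 on the edges. This function is holomorphic and $O(\e^{|\lambda|})$ far out in the sector, by eqs.(\ref{DAS}), (\ref{ZC}) and (\ref{PAIR}). By Phragm\'en--Lindel\"of, it tends to 0 uniformly.

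By Sec.~3.2, the $N$ equations $X_C(p)=\tilde X_C(\lambda)$ now have a solution $p_\lambda$, whose rescaled form $\hat f_\lambda$ obeys
\beq\label{NEAR}
|\hat f_\lambda-f_\lambda|=o(\hbar\,|\lambda|^{-1/2}).
\eeq
For a small fixed $c>0$, it is the only solution within distance $c\hbar$ of $f_\lambda$, since $F_C/\hbar$ varies by less than $\pi$ there. The unscaled equations are holomorphic in $(p,\lambda)$. By the implicit function theorem, $p_\lambda$ is holomorphic in $\lambda$.

Put $\alpha(\lambda)=Z_*(p_\lambda)/\tilde Z_*(\lambda)$. Then, as meromorphic functions,
\beq\label{PROP}
z_\ell(p_\lambda)=\alpha\,\tilde z_\ell\quad\mbox{for all }\ell,\qquad\mbox{and}\quad\alpha=1+o(|\lambda|^{-1/2}).
\eeq
For cells of type 1, the first relation is the defining equation. By eq.(\ref{CLO}), it follows for the second $Z_C$ as well as for $Z_*$. In a cell of type 2, the nonzero sum and the ratio of $z_\ell$, $z_{\ell+1}$ determine both. The estimate on $\alpha$ comes from eqs.(\ref{CMP})--(\ref{NEAR}) and the Lipschitz bound.

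Finitely many sectors cover all directions. Eq.(\ref{PROP}) does not refer to cells, and it implies the defining equations of any sector. By uniqueness, the solutions agree on overlaps. Thus $p_\lambda$ and $\alpha$ are {\sl single-valued and holomorphic} in a domain $|\lambda|>\rho_0$. By eq.(\ref{NEAR}), the coefficient of $q^j$ in $p_\lambda-V-\lambda$ is $o(|\lambda|^{-(j+1)/N})$. The singularities at infinity are therefore removable:
\beq\label{LAU}
p_\lambda=V+\lambda+O(1/\lambda)\quad\mbox{coefficientwise},\qquad\alpha=1+O(1/\lambda).
\eeq

Finally, we normalize the solutions as $\hat Y_\ell=t_\ell\,Y_\ell(\cdot\,;p_\lambda)$, where $t_\ell=\tilde Q_\ell/BY_\ell(\cdot\,;p_\lambda)$. Eq.(\ref{PROP}) becomes
\beq\label{HAT}
B\hat Y_\ell=\tilde Q_\ell,\qquad W(\hat Y_\ell,\hat Y_{\ell+1})=\alpha w_\ell.
\eeq
The meromorphic factors $t_\ell$ have no zeros or poles for large $\lambda$. This is clear in directions regular for $\ell$. In the remaining direction it follows from the Wronskian, since $\ell+1$ is regular there. Applying $B$ to the linear relation between three solutions also gives
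\beq\label{HTQ}
w_\ell\hat Y_{\ell-1}+w_{\ell-1}\hat Y_{\ell+1}=\tilde T_\ell\hat Y_\ell.
\eeq

\subsection{Comparison of the recessive solutions}

From here on, $Y_\ell$ and $M_\ell$ refer to $V+\lambda$, and hats refer to $p_\lambda$. Take a large $q$ in the closed sector between $L_\ell$ and $L_{\ell+1}$. Let $\lambda$ run over the circle $|\lambda|=\rho\defi(|q|/2)^N$, so that $|x|=2$.

By eq.(\ref{NEAR}) and the Lipschitz bound, $\hat M_j-M_j=o(\hbar\rho^{-1/2})$ on the sets of eq.(\ref{M}). At least one index $j\in\{\ell,\ell+1\}$ is regular. For it, $\hat Y_j/Y_j$ at the origin equals $R_j$ (Dirichlet) or $R_jM_j(0)/\hat M_j(0)$ (Neumann). Integration of $(\hat M_j-M_j)/\hbar$ along the segment and the arc gives $\hat Y_j(q)/Y_j(q)=1+o(\rho^{-1/2})$. The same holds for the other index, because eq.(\ref{HAT}) reads
\[
\hat Y_\ell\hat Y_{\ell+1}(\hat M_{\ell+1}-\hat M_\ell)=\alpha\,Y_\ell Y_{\ell+1}(M_{\ell+1}-M_\ell).
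\]

We collect the solutions into matrices, and set $\Delta={\rm diag}(1,\rho^{-1/2})$:
\[
\Phi_\ell\defi\begin{pmatrix}Y_\ell&Y_{\ell+1}\\Y_\ell'&Y_{\ell+1}'\end{pmatrix},\qquad\Delta\Phi_\ell=\begin{pmatrix}1&1\\M_\ell&M_{\ell+1}\end{pmatrix}\begin{pmatrix}Y_\ell&0\\0&Y_{\ell+1}\end{pmatrix}.
\]
By eq.(\ref{M}), the first factor on the right is bounded with a bounded inverse. We conclude that
\beq\label{MAIN}
J\defi\Delta\,\hat\Phi_\ell\,\Phi_\ell^{-1}\Delta^{-1}=1+o(\rho^{-1/2})\qquad(q\to\infty),
\eeq
uniformly in $\arg q$ and over the {\sl whole} circle $|\lambda|=\rho$.

\section{Reconstruction of the potential}

We now remove the $O(1/\lambda)$ terms from eq.(\ref{LAU}) by a Birkhoff factorization, as in the dressing method of soliton theory \cite{SW}.

\subsection{The factorization}

For a given $q$, we seek a matrix $G(q,\lambda)$, holomorphic for $|\lambda|>\rho_0$, such that
\beq\label{FAC}
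G=1+G_1(q)/\lambda+\cdots,\qquad\tilde\Phi_\ell\defi G\,\hat\Phi_\ell\ \mbox{ extends to an entire function of }\lambda.
\eeq
By eq.(\ref{HTQ}), the $\hat\Phi_\ell$ differ by invertible entire right factors, so this problem does not depend on $\ell$. Liouville's theorem gives $\det\tilde\Phi_\ell=w_\ell$, and then the uniqueness of $G$. We denote the upper right entry of $G_1$ by $b(q)$, and the first row of $\tilde\Phi_\ell$ by $(\tilde Y_\ell,\tilde Y_{\ell+1})$. On a circle, $\pi_-$ will be the projection onto negative powers of $\lambda$, and $L^2$ norms will be normalized.

\noindent - At large $q$. On the circle of eq.(\ref{MAIN}), the equation $g=-\pi_-[(1+g)(J-1)]$ is solved by a Neumann series, with $\|g\|_{L^2}=o(\rho^{-1/2})$. Then $H=(1+g)J$ has no negative powers, and $\|H-1\|_{L^2}=o(\rho^{-1/2})$. So eq.(\ref{FAC}) is solved by
\[
G=\Delta^{-1}(1+g)\Delta,\qquad\tilde\Phi_\ell=\Delta^{-1}H\Delta\,\Phi_\ell,
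\]
and $G=\tilde\Phi_\ell\hat\Phi_\ell^{-1}$ continues to $|\lambda|>\rho_0$. The coefficient of $1/\lambda$ in $g$ is at most $\rho\|g\|_{L^2}$, hence $|b|\le\rho^{1/2}\|g\|_{L^2}$. At fixed $\lambda$, we have $H\to1$, while $Y_\ell'/Y_\ell=O(\rho^{1/2})$ on $L_\ell$. Therefore
\beq\label{INF}
b(q)\to0\ \mbox{ uniformly as }q\to\infty,\qquad\tilde Y_\ell/Y_\ell\to1\ \mbox{ along }L_\ell.
\eeq

\noindent - At $q=0$. For Dirichlet, the first row of $\hat\Phi_0$ is ${\bf r}=(\tilde Q_0,\tilde Q_1)$. Its entries are entire and have no common zero, so there is an entire row $\bf s$ with $\det({\bf r},{\bf s})=w_0$. By eq.(\ref{HAT}), the second row of $\hat\Phi_0$ is $\alpha({\bf s}+h{\bf r})$, with $h$ holomorphic for $|\lambda|>\rho_0$. Then
\[
G=\begin{pmatrix}1&0\\-\pi_-h&1/\alpha\end{pmatrix}
\]
solves eq.(\ref{FAC}). It leaves the first row unchanged, and $b(0)=0$. For Neumann, the same argument with the rows exchanged gives a solution which leaves the second row unchanged.

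\noindent - At general $q$. On a fixed circle, eq.(\ref{FAC}) for $G=1+g$ reads $\pi_-(g\hat\Phi_0)=-\pi_-\hat\Phi_0$. The left-hand side is a Toeplitz operator with a continuous invertible symbol. It is thus Fredholm, and it is entire in $q$. Wherever $G$ exists, it has the inverse $g\mapsto\pi_-(g\tilde\Phi_0^{-1})\,G$. Now, a holomorphic Fredholm family which is invertible at one point has a meromorphic inverse (\cite{GGK}, Ch.~XI, \S8). Hence {\sl $G$ and $\tilde\Phi_\ell$ are meromorphic in $q\in\mathbb C$, and regular at $q=0$ and for large $q$}.

\subsection{The new Schr\"odinger equation}

The matrix
\[
{\cal A}\defi\tilde\Phi_\ell'\tilde\Phi_\ell^{-1}=G'G^{-1}+G\hat{\cal A}G^{-1},\qquad\hat{\cal A}=\begin{pmatrix}0&1\\p_\lambda&0\end{pmatrix},
\]
is entire in $\lambda$. By eq.(\ref{LAU}) it equals its polynomial part at infinity, which is
\beq\label{LAX}
{\cal A}=\begin{pmatrix}b&1\\\lambda+V+\gamma&-b\end{pmatrix},\qquad\gamma=(G_1)_{22}-(G_1)_{11}.
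\eeq
At order $1/\lambda$, the upper right entry of $G'={\cal A}G-G\hat{\cal A}$ gives $b'=b^2+\gamma$. So the second row of $\tilde\Phi_\ell$ has the entries $\tilde Y_j'-b\tilde Y_j$, and
\beq\label{NEW}
\tilde Y_\ell''=(U+\lambda)\tilde Y_\ell,\qquad U=V+2b'.
\eeq

The function $b$ is meromorphic and tends to 0 at infinity, so it is rational. All solutions of eq.(\ref{NEW}) are meromorphic, since $\det\tilde\Phi_\ell\ne0$. If one of them has the order $j\in\mathbb Z$ at a point $a$, then $U=j(j-1)(q-a)^{-2}+O(|q-a|^{-1})$. Hence each pole of $b$ is simple, with the negative integer residue $-j(j-1)/2$. This proves that $b=-P'/P$ for a monic polynomial $P$, as in eq.(\ref{U}).

We call a monic polynomial $P$ {\sl allowed} if

\noindent - all solutions of eq.(\ref{NEW}) with $b=-P'/P$ are meromorphic on $\mathbb C$, for every $\lambda$;

\noindent - $P(0)\ne0$, and also $P'(0)=0$ in the Dirichlet case.

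\noindent The polynomial just constructed is allowed, and the factorization at $q=0$ shows that
\beq\label{QU}
\tilde Q_\ell=\tilde Y_\ell(0)\ \ \mbox{(Dirichlet)},\qquad\tilde Q_\ell=\tilde Y_\ell'(0)-b(0)\tilde Y_\ell(0)\ \ \mbox{(Neumann)}.
\eeq

\subsection{The spectra of an allowed polynomial}

Conversely, we now start from any allowed $P$. As $U-V=O(q^{-2})$, eq.(\ref{VOL}) on the half-lines of Sec.~3.1 supplies solutions $\tilde Y_\ell$ of eq.(\ref{NEW}), entire in $\lambda$, with $\tilde Y_\ell\sim Y_\ell$ and $\tilde Y_\ell'\sim Y_\ell'$ for $q\to\infty$, $|\arg\epsilon^\ell q|\le\varphi/2$. They are single-valued in $q$, and $W(\tilde Y_\ell,\tilde Y_{\ell+1})=w_\ell$. If $P$ comes from Sec.~4.2, they are the earlier $\tilde Y_\ell$, by eq.(\ref{INF}).

We define $\tilde Q_\ell$ by eq.(\ref{QU}), and set $R_\ell=\tilde Q_\ell/Q_\ell$. The {\sl spectra of $P$} are the values of $-\lambda^{[\ell]}$ at the zeros of $\tilde Q_\ell$. Eq.(\ref{SOL}) holds, by the Wronskians and the analog of eq.(\ref{TQ}). It remains to locate these spectra, and to check that $\tilde Q_\ell$ is their regularized product (\ref{RAT}).

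We compare the two determinants by the method of \cite{V04}, Sec.~3.2: their ratio is asymptotically the exponential of a difference of improper action integrals. By conjugation we may take $\ell=0$. Let $\lambda\to\infty$ in a closed sector of regular directions. Choose a ray $L$ from 0, close to the positive axis, which avoids the zeros of $P$. On $L$, both momenta $\Pi_V=(V+\lambda)^{1/2}$ and $\Pi_U=(U+\lambda)^{1/2}$ obey
\[
|\Pi|^2\asymp|q|^N+|\lambda|,\qquad{\rm Re}\,(\Pi\,\d q)\asymp|\Pi\,\d q|,\qquad\chi=O\bigl((1+|q|)^{N-2}|\Pi|^{-3}\bigr).
\]
Hence $\|\chi\|=O(|\lambda|^{-\mu})$ and $\sup|\chi|=O(|\lambda|^{-1/2})$. Since $2\mu>1$, eq.(\ref{VOL}) gives
\beq\label{AT0}
u(0)=1-\frac12\int_L\chi\,\d q+O(1/\lambda),\qquad\frac{y'(0)}{y(0)}=-\lambda^{1/2}\bigl(1+O(1/\lambda)\bigr)
\eeq
for both potentials. Moreover $\chi_U-\chi_V=O((1+|q|)^{-4}|\Pi|^{-3})$, so the two corrections $u(0)$ agree up to $O(1/\lambda)$. With one integration by parts, we obtain
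\begin{align}
\log\frac{\tilde Y_0(0)}{Y_0(0)}&=\int_L(\Pi_U-\Pi_V)\,\d q+O(1/\lambda)=\int_L\frac{b'}{\Pi_V}\,\d q+O(1/\lambda)\nonumber\\
&=-\frac{b(0)}{\lambda^{1/2}}+\frac12\int_L\frac{bV'}{\Pi_V^3}\,\d q+O(1/\lambda).
\end{align}
The term in $b(0)$ vanishes for Dirichlet. For Neumann it cancels in $R_0$, because eqs.(\ref{QU}) and (\ref{AT0}) supply the extra factor $1+b(0)\lambda^{-1/2}+O(1/\lambda)$. Next, $bV'=-N(\deg P)\,q^{N-2}+O((1+|q|)^{N-3})$. After rescaling $q$, the remaining integral reduces at leading order to the Eulerian one,
\[
\frac N2\int_0^\infty\frac{q^{N-2}\,\d q}{(q^N+\lambda)^{3/2}}=\frac{\Gamma(1-1/N)\,\Gamma(\mu)}{\sqrt\pi}\,\lambda^{-\mu}.
\]
Thus $R_\ell$ has the form (\ref{RAS}) with $s=\mu$, and with the same coefficient for all $\ell$:
\beq\label{AMP}
A_\ell=A\defi-\frac{\sin\pi\mu\ \Gamma(1-1/N)\,\Gamma(\mu)}{\pi^{3/2}\kappa\mu}\,\deg P.
\eeq

We turn to a narrow sector around the ray $\lambda^{[\ell]}=-E<0$, where $\ell\pm1$ are regular. By eq.(\ref{AT0}), the logarithmic derivatives of $Y_{\ell\pm1}$ and $\tilde Y_{\ell\pm1}$ at 0 are asymptotic to $\mp\mi\epsilon^\ell E^{1/2}$. Hence $\tilde T_\ell\sim T_\ell$, and $|T_\ell/(Q_{\ell-1}Q_{\ell+1})|$ is of the exact order $|\lambda|^{1/2}$ (Dirichlet) or $|\lambda|^{-1/2}$ (Neumann). In particular, $T_\ell$ and $\tilde T_\ell$ have no large zeros there. Eq.(\ref{SOL}) then has two consequences:

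\noindent - $\log|\tilde Q_\ell|\le O(|\lambda|^\mu)$ in this sector too, so $\tilde Q_\ell$ has order $\le\mu$;

\noindent - for some constant $c$, the large zeros of $Q_\ell$ are exactly the roots of $a_\ell(E)\in c+2\pi\mi\mathbb Z$, and those of $\tilde Q_\ell$ are the roots of the same condition with a holomorphic term $O(E^{-\mu})$ added.

\noindent By eq.(\ref{DER}), $a_\ell$ is univalent far out in the sector. Rouch\'e's theorem, in the variable $a_\ell$, pairs off these two sets of simple zeros, with differences $O(E^{1-2\mu})$.

By Hadamard's theorem, $R_\ell$ is the product (\ref{RAT}) over the paired zeros, times a rational function. Both $R_\ell$ and that product tend to 1 in regular directions, hence so does the rational function. The unpaired zeros are therefore equally numerous, and eq.(\ref{RAT}) holds exactly, with $\delta_k^{[\ell]}(\mu)$ bounded. So the spectra of $P$ form an admissible solution.

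Eq.(\ref{K}) now applies with $s=\mu$. As $\sin\mu\theta=\sin\pi\mu$, it gives $\delta_k^{[\ell]}(\mu)\to A$. By eq.(\ref{AMP}) and the reflection formula, this means
\beq\label{FIN}
k^2\Bigl(1-\frac{\tilde E_k^{[\ell]}}{E_k^{[\ell]}}\Bigr)\ \longrightarrow\ -\kappa^2A=\frac{\cot(\pi/N)}{2\pi N\mu^2}\,\deg P=c_N\deg P.
\eeq

\section{Solutions of the exact quantization conditions}

Throughout this Section, unless otherwise stated, $V$ is any monic complex polynomial of degree $N\ge3$, with either boundary condition.

\subsection{Classification and completeness}

By eq.(\ref{BS}), the high levels are separated by at least a constant times $e_k^{1-\mu}$. Two admissible orderings of one chain thus agree for large $k$, and Secs.~3--4 prove the following.

\medskip\noindent
{\bf Classification.} {\sl The admissible solutions of the exact quantization conditions (\ref{EQC}) are exactly the spectra of the allowed polynomials $P$. Every chain of such a solution obeys eq.(\ref{FIN}).}

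\medskip\noindent
This answers the first question of Sec.~1. The Wronskian identity between determinants is also recovered, as $\det\tilde\Phi_\ell(0,\lambda)=w_\ell$. Since $\deg P$ is an integer, and $P=1$ gives the true spectra, the second question is answered as well.

\medskip\noindent
{\bf Completeness.} {\sl An admissible solution coincides with the true spectra as soon as, for one $\ell$,}
\beq\label{GAP}
\liminf_{k\to\infty}k^2\,\bigl|1-\tilde E_k^{[\ell]}/E_k^{[\ell]}\bigr|<c_N.
\eeq
{\sl In particular, the true spectra form the only solution of eq.(\ref{EQC}) which obeys the Bohr--Sommerfeld series (\ref{BS}), and it suffices to impose that series up to $o(E^{-\mu})$.}

\medskip
These bounds cannot be weakened in general. For $P$ with simple zeros $a_i$, the absence of monodromy is equivalent to (\cite{DG}, Prop.~3.3)
\beq
V'(a_i)=\sum_{j\ne i}\frac4{(a_i-a_j)^3}\qquad\mbox{for all }i.
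\eeq

\noindent - For any even $V$, the polynomial $q^2-a^2$ is allowed when $2a^3V'(a)=1$. So the error $o(E^{-\mu})$ cannot be replaced by $O(E^{-\mu})$, for either boundary condition. This includes the example of Sec.~1.

\noindent - For Neumann, $q-a$ is allowed whenever $a\ne0$ and $V'(a)=0$. So the constant $c_N$ in eq.(\ref{GAP}) is attained.

\medskip
Remark: in practice, Voros keeps the terms $\nu>-\mu$ of eq.(\ref{BS}), and he selects branches by continuity from $V=q^N$. Continuation does select the right solution. Indeed, take a path of potentials, and solutions along it whose $\delta_k^{[\ell]}(\mu)$ are bounded and vary continuously in the supremum norm. By eq.(\ref{FIN}), $\deg P$ is constant. A family which starts from the true spectra therefore consists of true spectra all along.

\subsection{The iteration schemes}

To {\sl update} a chain is to replace it by roots of its eq.(\ref{EQC}), computed from the current neighboring chains. We allow any rule for choosing the roots. A scheme $\cal M$ updates the $N+2$ chains either simultaneously, or once each in a fixed order; both kinds are considered in \cite{V99}, Sec.~3.1. Fix $0<s<1$, and suppose that for some $C,\eta>0$ and $0<r\le1$,
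\beq\label{CON}
\|{\cal M}^j\tilde{\cal E}-{\cal E}\|_s\le C\,r^j\,\|\tilde{\cal E}-{\cal E}\|_s\qquad(j=1,2,\ldots)
\eeq
whenever $\|\tilde{\cal E}-{\cal E}\|_s\le\eta$ and $\tilde{\cal E}$ differs from $\cal E$ in {\sl finitely many} levels.

Take the chains with $\delta_k^{[\ell]}(s)=\eta\,\epsilon^{-\ell}$ for $k\le n$, and $\delta_k^{[\ell]}(s)=0$ beyond. By eq.(\ref{CON}), all their iterates converge level by level along a subsequence $n\to\infty$. By dominated convergence in eq.(\ref{RAT}), the determinants converge locally uniformly. The limiting chains are therefore still related by updates, and their distance to $\cal E$ is at most $C\eta r^j$. They start with the amplitudes $A_\ell=\eta\,\epsilon^{-\ell}$. By eq.(\ref{K}), each update replaces $A_\ell$ by $(K_sA)_\ell$.

The matrix $K_s$ is Hermitian with a zero diagonal. The initial vector is an eigenvector, with the eigenvalue
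\beq
\frac{\sin(s\theta+\varphi/2)}{\sin\pi s}=\frac{\cos[(s-\frac12)\theta]}{\cos[(s-\frac12)\pi]}.
\eeq

\noindent - If $s=\frac12$, this eigenvalue is 1. No update changes the amplitudes, which excludes $r<1$.

\noindent - If $s\ne\frac12$, it exceeds 1, and simultaneous updates make the amplitudes unbounded. For successive updates we use the Ostrowski--Reich argument from the theory of the Gauss--Seidel method. The form ${\cal H}(A)=\langle A,(1-K_s)A\rangle$ is initially negative, and updating $A_\ell$ lowers it by $|A_\ell-(K_sA)_\ell|^2$. If the amplitudes stayed bounded, these decrements would tend to 0. Then $(1-K_s)A\to0$, hence ${\cal H}(A)\to0$, which is impossible.

\medskip\noindent
{\bf Absence of contraction.} {\sl For every potential, every such scheme on the $N+2$ chains, and every $0<s<1$, the estimate (\ref{CON}) fails for all $r<1$. If $s\ne\frac12$, it fails even for $r=1$.}

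\medskip
For an even potential, one can identify the chains $\ell$ and $\ell+N/2+1$. This suppresses the mode $\epsilon^{-\ell}$, so there is no conflict with \cite{A}. But the reduced scheme can fail for another reason. Take the Neumann problem for the real even potential of degree 10
\beq
V=S'^2-S'',\qquad2S(q)=\tfrac13(q^2-c)^3+t\,(q^2-c)\qquad(c>0,\ t\in\mathbb R).
\eeq
Its eigenfunction $\e^{-S}$ gives $Q_0(0)=0$. At $\lambda=0$, the solutions $Y_{\pm1}$ are proportional to $\e^{-S}\int^q\e^{2S}$, integrated from infinity on $L_{\pm1}$. With $z=q^2-c$, the condition $T_0(0)=0$ thus reads
\[
\frac1{2\pi\mi}\int_{\e^{-\mi\pi/3}\infty}^{\e^{\mi\pi/3}\infty}\e^{z^3/3+tz}\,(1+z/c)^{-1/2}\,\d z=0,
\]
on a contour through $z=0$. The left-hand side is real, and it tends to ${\rm Ai}(-t)$ as $c\to+\infty$. So for large $c$, it vanishes at some real $t$. For that potential, $w_0Q_{-1}+w_{-1}Q_1=T_0Q_0$ has a multiple zero at $\lambda=0$.

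Now multiply one level of each chain $\pm1$ by $1\pm\mi\tau$, with $\tau$ real and small. The condition for the chain 0 becomes $O(\lambda^2)+\tau(1+O(\lambda))=0$. Its roots near 0 have a modulus at least of order $|\tau|^{1/2}$. Hence eq.(\ref{CON}) already fails at $j=1$, for any reduced scheme which is simultaneous or begins with the chain 0.

\subsection{Concluding remarks}

The exact quantization conditions and finitely many Bohr--Sommerfeld coefficients thus characterize the half-line spectrum of any polynomial potential of degree $N\ge3$. By eq.(\ref{ID}), applied with a shifted origin, they also determine the recessive solution at every point.

Our results on iteration concern the infinite system and the schemes of Sec.~5.2. They do not contradict the convergence observed for finite truncations \cite{V99,V02}. Whether some other explicit mapping reaches the unique solution for every potential remains open.

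\end{document}
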